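\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}[definition]{Fact}
\newtheorem{notation}[definition]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZN}{\mathbb{Z}_{\geq 0}^N}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\fA}{f^{A_{N-1}}}
\newcommand{\tfA}{\widetilde{f}^{A_{N-1}}}
\newcommand{\fK}{f^{BC_N}}
\newcommand{\fAT}{f^{A_{N-1}\mathrm{Toda}}}
\newcommand{\fKT}{f^{BC_N\mathrm{Toda}}}
\newcommand{\eB}{e^{B_N/A_{N-1}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Branching Formulas for Koornwinder and $q$-Toda Functions]
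{Branching Formulas for Koornwinder Functions and $q$-Toda Functions of Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an explicit formula for the asymptotically free eigenfunction of the Koornwinder operator, in every rank $N$ and with all six parameters. It is an $N^2$-fold sum of products, and it determines the branching to the $A_{N-1}$ Macdonald functions. The limit $t\to0$ gives the branching formula for the $q$-Toda operator with four boundary parameters. This extends the type B formula of Hoshino, Ohkubo and Shiraishi, in particular to types C and D. We also prove that the branching series converge for generic spectral parameters, and find the exact domain of absolute convergence in type B.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fK(x|s)$ denote the asymptotically free eigenfunction of Koornwinder's $q$-difference operator with parameters $a,b,c,d,q,t$ (Definition \ref{def:K}). It is a power series in $x_2/x_1,\ldots,x_N/x_{N-1},1/x_N$ which depends on spectral parameters $s=(s_1,\ldots,s_N)$, and we call it the Koornwinder function. One of its degenerations is the $B_N$ $q$-Toda function, for which Hoshino, Ohkubo and Shiraishi \cite{HOS} proved a formula conjectured in \cite{HS}:
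\begin{equation}\label{eq:HOS}
f^{B_N\mathrm{Toda}}(x|s)=\sum_{\theta\in\ZN}\eB_\theta(s)\,x^{-\theta}\,\fAT(x|q^{-\theta}s).
\end{equation}
Here $q^{-\theta}s=(q^{-\theta_i}s_i)_{i=1}^N$, and $\eB_\theta$ is the product (\ref{eq:eB}). They asked for analogues in other types, and about the convergence of (\ref{eq:HOS}). Our main result lifts (\ref{eq:HOS}) to the Koornwinder function itself.

\begin{theorem*}{\bf \ref{thm:main}.}
Put $\alpha=(abcd/q)^{1/2}$ and $(\beta,\gamma,\delta)=(ab,ac,ad)/\alpha$. Then
\[
\fK(x|s)=\sum_{\theta\in\ZN}e_\theta(s|q,t)
\prod_{i=1}^N\frac{(\alpha/s_i,\beta/s_i,\gamma/s_i,q^{-\theta_i}\delta s_i;q)_{\theta_i}}{(ax_i)^{\theta_i}}
\cdot\tfA(x|q^{-\theta}s).
\]
The coefficient $e_\theta(s|q,t)$ is the finite sum (\ref{eq:e}), which does not depend on $a,b,c,d$. The series $\tfA$, given in (\ref{eq:tf}), is the $A_{N-1}$ Macdonald function with each term multiplied by an explicit infinite product.
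\end{theorem*}

We deduce three further results.
\begin{enumerate}
\item The Koornwinder function is a sum over $\theta\in\ZN$ of the unmodified Macdonald functions $x^{-\theta}\fA(x|q^{-\theta}s|q,t)$, with explicit coefficients (Theorem \ref{thm:branch}).
\item The $q$-Toda function with four boundary parameters $\alpha,\beta,\gamma,\delta$ has an explicit branching formula, which is (\ref{eq:HOS}) when all four vanish (Theorem \ref{thm:toda}). It covers types C and D. For example,
\[
f^{C_N\mathrm{Toda}}(x|s)=\frac1{(-q/x_N;q)_\infty}\sum_{\theta\in\ZN}\eB_\theta(s)\prod_{i=1}^N(q/s_i^2;q^2)_{\theta_i}\cdot x^{-\theta}\fAT(x|q^{-\theta}s).
\]
\item The series in (1) and (2) converge for generic $s$. The series (\ref{eq:HOS}) converges absolutely exactly when $|qx_{i+1}/x_i|<1$ for all $i<N$ and $|q/x_N|<1$ (Theorem \ref{thm:conv}).
\end{enumerate}

In type A, an explicit series for the asymptotically free eigenfunction is known from \cite{S,NS,BFS}. For the Koornwinder operator, existence and convergence belong to the theory of basic Harish-Chandra series \cite{St}, and explicit expansions for $N=1$ are given in \cite{HNS}. We know of no earlier series of this kind in general rank; see the recent discussion in \cite[Section 1]{B}. For the Koornwinder \emph{polynomials} there are Okounkov's binomial formula \cite{O,R1,K2} and the branching rule from $BC_N$ to $BC_{N-1}$ of van Diejen and Emsiz \cite{DE2}. The four-parameter $q$-Toda operator is due to van Diejen, and it was diagonalized on a lattice in \cite{DE1}. For the differential Toda chain with a boundary, Mellin--Barnes counterparts of (\ref{eq:HOS}) and of our two-parameter formula (\ref{eq:two}) appear in \cite{IS,BDK}.

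We prove the main theorem by continuing Okounkov's binomial and tableau formulas from partitions to generic $s$. Such a continuation underlies the type A series \cite{NS}, and Rains \cite{R2} continued elliptic interpolation functions in their label. The point here is that one parametrization of the tableaux makes both interpolation polynomials in the binomial formula stable. One becomes a power series in $x$, and the other a finite sum whose range depends only on $\theta$. Formula (\ref{eq:HOS}) is not needed for this, but we use it to evaluate $e_\theta(s|q,t)$ in the limit $t\to0$. Our branching coefficients are in general finite sums rather than products, and exceptional root systems are not treated.

Section \ref{sec:def} contains the definitions and statements. The proofs for the Koornwinder function, the $q$-Toda functions and the convergence occupy Sections \ref{sec:pfK}, \ref{sec:pfT} and \ref{sec:pfC}, respectively.

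\section{$A_{N-1}$ and $BC_N$ functions}\label{sec:def}

Let $q,t,a,b,c,\alpha$ be indeterminates and $\mathbb K=\mathbb Q(q,t,a,b,c,\alpha)$. Put
\[
d=q\alpha^2/abc,\qquad \beta=ab/\alpha,\qquad \gamma=ac/\alpha,\qquad \delta=ad/\alpha .
\]
We work in the ring
\[
\Lambda=\mathbb K(s)[[z_1,\ldots,z_N]],\qquad z_i=x_{i+1}/x_i\ \ (i<N),\qquad z_N=1/x_N .
\]
Degree means total degree in $z$. Let $Q_+\supset\ZN$ be the set of $\nu\in\Z^N$ such that $x^{-\nu}$ is a monomial in $z$, and let $\deg\nu$ be the degree of this monomial. We put $|\nu|=\sum_i\nu_i$.

The operator $T_{u,x_i}$ multiplies $x_i$ by $u$, and $T_i=T_{q,x_i}$. We write $(u)_\infty=\prod_{l\ge0}(1-q^lu)$, $(u)_n=(u;q)_n=(u)_\infty/(q^nu)_\infty$ for $n\in\Z$, and $(u_1,\ldots,u_r)_n=\prod_j(u_j)_n$. Set
\begin{gather*}
\Delta=\prod_{i<j}(1-x_j/x_i),\qquad \br{x;u}=x+x^{-1}-u-u^{-1},\qquad \br{x;u}_n=\prod_{l=0}^{n-1}\br{x;q^lu},\\
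G(x;u)=\frac{(q/ux)_\infty}{(u/x)_\infty}=\sum_{n\ge0}\frac{(q/u^2)_n}{(q)_n}(u/x)^n .
\end{gather*}
Since $\br{x;u}=x(1-u/x)(1-1/ux)$, we have
\begin{equation}\label{eq:G}
\br{x;u}_n=x^n\,G(x;q^nu)/G(x;u).
\end{equation}

We begin with type A.

\begin{definition}\label{def:A}
Let $\M$ be the set of integer arrays $m=(m_{ij})_{1\le i<j\le N}$ with $0\le m_{1j}\le\cdots\le m_{j-1,j}$ for every $j$. Put $m_{0j}=0$ and
\[
k_{ij}=m_{ij}-m_{i-1,j},\qquad s_j^{(i)}=q^{m_{ij}}s_j,\qquad |m|=\sum_{i<j}m_{ij},\qquad x^{\omega(m)}=\prod_{i<j}z_i^{m_{ij}}.
\]
The $A_{N-1}$ Macdonald function is $\fA(x|s|q,t)=\sum_{m\in\M}c_N(m|s|q,t)\,x^{\omega(m)}$, where
\begin{equation}\label{eq:c}
c_N(m|s|q,t)=\prod_{1\le i<j\le l\le N}
\frac{(t s_l^{(i-1)}/s_{j-1}^{(i-1)})_{k_{il}}}{(q s_l^{(i-1)}/s_{j-1}^{(i-1)})_{k_{il}}}\,
\frac{(q s_l^{(i-1)}/t s_{j}^{(i)})_{k_{il}}}{(s_l^{(i-1)}/s_{j}^{(i)})_{k_{il}}}.
\end{equation}
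\end{definition}

This is the series of \cite{S,NS,BFS} with another labelling of its terms. Indeed, by Proposition \ref{prop:A} it is the eigenfunction with constant term $1$ of the Macdonald operators
\[
\D^{\pm}(x|s|q,t)=\sum_{i=1}^Ns_i^{\pm1}B_i^\pm T_i^{\pm1},\qquad B_i^\pm=(T_{t,x_i}^{\pm1}\Delta)/\Delta .
\]

\begin{definition}\label{def:K}
Put $\sigma_i=\alpha t^{N-i}$ and
\begin{gather*}
A_i^\pm=B_i^\pm\,\frac{\prod_{p=a,b,c,d}(1-p^{\mp1}/x_i)}{(1-1/x_i^2)(1-q^{\mp1}/x_i^2)}\prod_{j\ne i}\frac{1-t^{\mp1}/x_ix_j}{1-1/x_ix_j},\\
\D^{BC_N}(x|s)=\sum_{i=1}^N\sum_\pm s_i^{\pm1}A_i^\pm T_i^{\pm1}+V,\qquad
V=\sum_{i=1}^N\sum_\pm\sigma_i^{\pm1}(1-A_i^\pm).
\end{gather*}
The Koornwinder function $\fK(x|s)\in\Lambda$ is the eigenfunction of $\D^{BC_N}(x|s)$ with eigenvalue $\sum_i(s_i+s_i^{-1})$ and constant term $1$.
\end{definition}

It exists and is unique, because
\begin{equation}\label{eq:tri}
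\D^{BC_N}x^{-\nu}=\varepsilon_\nu x^{-\nu}+(\text{higher degree}),\qquad
\varepsilon_\nu=\sum_i(q^{-\nu_i}s_i+q^{\nu_i}s_i^{-1}),
\end{equation}
and the $\varepsilon_\nu$ are distinct.

\begin{notation}
For $m\in\M$, $1\le i\le N$ and a single variable $u$, set
\begin{gather}
\Gamma_i(u|m|s)=\frac1{G(u;d)}\,
\frac{\prod_{j=i}^NG(u;d\,s_j^{(i-1)}/\alpha)}{\prod_{j=i+1}^NG(u;td\,s_j^{(i)}/\alpha)},\nonumber\\
\tfA(x|s)=\sum_{m\in\M}c_N(m|s|q,t)\,x^{\omega(m)}\prod_{i=1}^N\Gamma_i(x_i|m|s).\label{eq:tf}
\end{gather}
For $\theta\in\ZN$, let $\M_\theta$ be the finite set of $m\in\M$ with $m_{j-1,j}\le\theta_j$ for $2\le j\le N$. Set
\begin{align}
w_\theta(s)={}&\prod_{i=1}^N(\alpha/s_i,\beta/s_i,\gamma/s_i,q^{-\theta_i}\delta s_i)_{\theta_i},\nonumber\\
e_\theta(s|q,t)={}&\prod_{i=1}^N\frac{q^{\theta_i}}{(q,q/s_i^2)_{\theta_i}}
\prod_{i<j}\frac{(q/ts_is_j)_{\theta_j}}{(q/s_is_j)_{\theta_j}}
\frac{(tq^{-\theta_j}s_j/s_i)_{\theta_i}}{(q^{-\theta_j}s_j/s_i)_{\theta_i}}
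\frac{(qs_j/ts_i)_{\theta_i-\theta_j}}{(qs_j/s_i)_{\theta_i-\theta_j}}\label{eq:e}\\
&\times\sum_{m\in\M_\theta}c_N(m|q^{-\theta}s|q,t)
\prod_{i<j}\frac{\br{s_{i+1};q^{-\theta_j}s_j}_{m_{ij}}}{\br{s_i;tq^{-\theta_j}s_j}_{m_{ij}}}.\nonumber
\end{align}
\end{notation}

\begin{theorem}\label{thm:main}
The following identity holds in $\Lambda$:
\begin{equation}\label{eq:main}
\fK(x|s)=\sum_{\theta\in\ZN}a^{-|\theta|}\,w_\theta(s)\,e_\theta(s|q,t)\,x^{-\theta}\,\tfA(x|q^{-\theta}s).
\end{equation}
\end{theorem}

The right hand side has $N+2\binom N2=N^2$ summation indices, as many as there are positive roots of $B_N$. The factors $\Gamma_i$ can be removed as follows.

\begin{theorem}\label{thm:branch}
Write $\Gamma_i(u|m|s)=\sum_{n}h^{(i)}_n(m|s)u^{-n}$, with $h_n^{(i)}=0$ for $n<0$. Then
\begin{equation}\label{eq:branch}
\fK(x|s)=\sum_{\theta\in\ZN}E_\theta(s)\,x^{-\theta}\fA(x|q^{-\theta}s|q,t),
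\end{equation}
where
\begin{align}
E_\theta(s)=\sum_{\eta,m,m'}&a^{-|\eta|}w_\eta(s)e_\eta(s|q,t)\,c_N(m|q^{-\eta}s|q,t)\,c_N(m'|q^{\theta}s^{-1}|q,q/t)\label{eq:E}\\
&\times\det\Big(h^{(i)}_{\theta_i-\eta_i+\omega_i(m+m')+i-j}(m|q^{-\eta}s)\Big)_{i,j=1}^N.\nonumber
\end{align}
This is a finite sum, over $\eta\in\ZN$ and $m,m'\in\M$ with $\deg\eta+|m|+|m'|\le\deg\theta$.
\end{theorem}

\begin{remark}
All coefficients are Laurent polynomials in $a,b,c,\alpha$, so these parameters may take any nonzero values. Both theorems therefore apply to the Macdonald operators of types B, C, D and BC; see \cite{YY} for the specializations.
\end{remark}

Next we consider the $q$-Toda operators, for which we assume $N\ge2$. Put
\[
\D_0^+=\sum_{i<N}s_i(1-z_i)T_i+s_NT_N,\qquad
\D_0^-=s_1^{-1}T_1^{-1}+\sum_{i>1}s_i^{-1}(1-z_{i-1})T_i^{-1}.
\]
The function $\fAT(x|s)$ is the unique eigenfunction of $\D_0^+$ with eigenvalue $\sum_is_i$ and constant term $1$.

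\begin{definition}[cf.\ \cite{DE1}]\label{def:toda}
Let $\mathsf e_r$ be the $r$-th elementary symmetric polynomial in $\alpha,\beta,\gamma,\delta$, and let $g=\mathsf e_4/q$. Put
\begin{gather*}
v^+(u)=\frac{(1-1/u)(1-\beta\gamma/qu)(1-\beta\delta/qu)(1-\gamma\delta/qu)}{(1-g/u^2)(1-g/qu^2)},\\
v^-(u)=\frac{(1-g/u)(1-\alpha\beta/u)(1-\alpha\gamma/u)(1-\alpha\delta/u)}{(1-g/u^2)(1-qg/u^2)},\\
V_0=\frac1{x_N}\sum_{n\ge0}\mathsf e_4^n(\mathsf e_1v_{2n}-\mathsf e_3v_{2n+1}),\quad\text{where}\quad
\sum_{n\ge0}v_n\zeta^n=\frac{(1-\zeta/q)(1-\zeta/x_{N-1})}{(1-\zeta/x_N)(1-\zeta/qx_N)}.
\end{gather*}
The $BC_N$ $q$-Toda operator is
\begin{align*}
\D^{BC_N\mathrm{Toda}}={}&\sum_{i=1}^{N-2}s_i(1-z_i)T_i
+\Big(1-\frac g{x_{N-1}x_N}\Big)\big(s_{N-1}(1-z_{N-1})T_{N-1}+s_Nv^+(x_N)T_N\big)\\
&+s_1^{-1}T_1^{-1}+\sum_{i=2}^{N-1}s_i^{-1}(1-z_{i-1})T_i^{-1}+s_N^{-1}(1-z_{N-1})v^-(x_N)T_N^{-1}+V_0 .
\end{align*}
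Its eigenfunction with eigenvalue $\sum_i(s_i+s_i^{-1})$ and constant term $1$ is denoted by $\fKT(x|s)$.
\end{definition}

This operator also satisfies (\ref{eq:tri}). Its Taylor coefficients, and hence those of $\fKT$, are polynomials in $\alpha,\beta,\gamma,\delta$. The following specializations define the $q$-Toda functions of types B, C and D.
\[
\begin{array}{c|c|l}
&(\alpha,\beta,\gamma,\delta)&\text{operator}\\\hline
B_N&(0,0,0,0)&\D_0^++\D_0^--s_Nx_N^{-1}T_N\\
C_N&(0,q^{1/2},-q^{1/2},0)&\D_0^++\D_0^--s_Nx_N^{-2}T_N\\
D_N&(1,-1,-q^{1/2},q^{1/2})&\D_0^++\D_0^--(x_{N-1}x_N)^{-1}\big(s_{N-1}(1-z_{N-1})T_{N-1}+s_NT_N\big)
\end{array}
\]
The first line is the operator of \cite{HOS}. The other version of type C, used in \cite[Section 7]{DE1}, is the case $(0,q^{1/2},-q^{1/2},-1)$.

\begin{notation}
For $\theta\in\ZN$, set
\begin{gather}
\pi_\theta(s)=\prod_{i=1}^N\frac{q^{(N-i)\theta_i}}{(q)_{\theta_i}}\prod_{i<j}\frac1{(qs_j/s_i,\,q^{1+\theta_j-\theta_i}s_i/s_j)_{\theta_i}},\qquad
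\pi^\pm_\theta(s)=\pi_\theta(s)\prod_{i=1}^N\Big(s_i^{\theta_i}q^{-\binom{\theta_i}2}\Big)^{\pm1},\nonumber\\
\eB_\theta(s)=\pi_\theta(s)\prod_{i=1}^N\frac{q^{\theta_i}}{(q/s_i^2)_{\theta_i}}\prod_{i<j}\frac{(q/s_is_j)_{\theta_i+\theta_j}}{(q/s_is_j)_{\theta_i}(q/s_is_j)_{\theta_j}}.\label{eq:eB}
\end{gather}
\end{notation}

\begin{fact}[\cite{HOS}]\label{fact:HOS}
Formula (\ref{eq:HOS}) holds with the coefficients (\ref{eq:eB}).
\end{fact}

\begin{theorem}\label{thm:toda}
For all $\alpha,\beta,\gamma,\delta$,
\begin{equation}\label{eq:toda}
\fKT(x|s)=\sum_{\theta\in\ZN}E^{\mathrm{Toda}}_\theta(s)\,x^{-\theta}\fAT(x|q^{-\theta}s),
\end{equation}
where, with $\eta,\kappa,\lambda,\nu\in\ZN$,
\begin{align}
E^{\mathrm{Toda}}_\theta(s)=\sum_{\eta+\kappa+\lambda+\nu=\theta}&\delta^{|\kappa|}(-\alpha\beta\gamma)^{|\lambda|}\,q^{\binom{|\kappa|}2-|\kappa||\lambda|}\prod_{l=0}^{|\nu|-1}(\beta\gamma-q^l\alpha\delta)\label{eq:ET}\\
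&\times w_\eta(s)\,\eB_\eta(s)\,\pi^+_\kappa(q^{-\eta}s)\,\pi^-_\lambda(q^{-\eta-\kappa}s)\,\pi_\nu(q^{-\eta-\kappa-\lambda}s).\nonumber
\end{align}
If $\alpha=\delta=0$, then also
\begin{equation}\label{eq:two}
\fKT(x|s)=\frac1{(\beta\gamma/x_N)_\infty}\sum_{\theta\in\ZN}\eB_\theta(s)\prod_{i=1}^N(\beta/s_i,\gamma/s_i)_{\theta_i}\cdot x^{-\theta}\fAT(x|q^{-\theta}s).
\end{equation}
\end{theorem}

Substituting the values from the table gives the following.

\begin{corollary}
The function $f^{C_N\mathrm{Toda}}$ is given by the formula in the Introduction. The branching coefficients of $f^{D_N\mathrm{Toda}}$ are
\begin{align*}
\sum_{\eta+\kappa+\lambda=\theta}&(-1)^{|\lambda|}q^{(|\kappa|^2+|\lambda|)/2-|\kappa||\lambda|}
\prod_{i=1}^N(-s_i)^{\eta_i}q^{-\eta_i^2/2}(s_i^{-2})_{2\eta_i}\\
&\times\eB_\eta(s)\,\pi^+_\kappa(q^{-\eta}s)\,\pi^-_\lambda(q^{-\eta-\kappa}s).
\end{align*}
\end{corollary}

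Finally, let the parameters be complex numbers, with $0<|q|<1$ and $s\in(\mathbb C^\times)^N$. In (\ref{eq:branch}) we assume $tabcd\ne0$. We regard each branching series as a multiple series, with the type A functions expanded in $z$.

\begin{theorem}\label{thm:conv}
\textup{(1)} If $s$ lies outside a countable union of hypersurfaces, then (\ref{eq:branch}) and (\ref{eq:toda}) converge absolutely and uniformly near $z=0$, and are identities of holomorphic functions there.

\textup{(2)} Suppose that $s_i/s_j\notin q^\Z$ for $i<j$ and $s_is_j\notin q^\Z$ for $i\le j$. Then the sum in (\ref{eq:two}) converges absolutely and locally uniformly on the polydisc $|z_1|,\ldots,|z_N|<|q|^{-1}$. If $(\beta/s_N,\gamma/s_N)_\infty\ne0$, it converges absolutely at no other point. In particular, both statements hold for (\ref{eq:HOS}).
\end{theorem}

We make no analytic claim about (\ref{eq:main}) before the $\Gamma_i$ are expanded. Their poles accumulate at $z=0$.

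\section{Proof of Theorems \ref{thm:main} and \ref{thm:branch}}\label{sec:pfK}

Partitions have at most $N$ parts. For a partition $\mu$, put $s(\mu)=(\alpha t^{N-i}q^{\mu_i})_{i=1}^N$. A reverse tableau $T$ of shape $\mu$ has entries in $\{1,\ldots,N\}$, weakly decreasing along rows and strictly decreasing down columns. Let $\mu^{(i)}$ be the shape filled by the entries greater than $i$. Put $\psi_T=\prod_{i=1}^N\psi_{\mu^{(i-1)}/\mu^{(i)}}$, where
\begin{equation}\label{eq:psi}
\psi_{\kappa/\nu}=\prod_{1\le p\le r\le\ell(\nu)}
\frac{\phi(q^{\nu_p-\nu_r}t^{r-p})\,\phi(q^{\kappa_p-\kappa_{r+1}}t^{r-p})}{\phi(q^{\kappa_p-\nu_r}t^{r-p})\,\phi(q^{\nu_p-\kappa_{r+1}}t^{r-p})},\qquad \phi(u)=\frac{(tu)_\infty}{(qu)_\infty}.
\end{equation}
We quote the next two facts in the normalization of \cite{K2}.

\begin{fact}[{\cite[Ch.~VI]{M}, \cite{O}}]\label{fact:tab}
The Macdonald polynomial and the $BC_N$ interpolation polynomial are the following sums over reverse tableaux of shape $\mu$:
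\[
P_\mu(x)=\sum_T\psi_T\prod_{(r,l)\in\mu}x_{T(r,l)},\qquad
P^*_\mu(x;u)=\sum_T\psi_T\prod_{(r,l)\in\mu}\br{x_{T(r,l)};uq^{l-1}t^{N-T(r,l)-r+1}}.
\]
\end{fact}

\begin{fact}[\cite{K1,O,D,Sa}]\label{fact:K}
The monic Koornwinder polynomial $K_\lambda(x)$ is an eigenfunction of $\sum_{i,\pm}\sigma_i^{\pm1}A_i^\pm(T_i^{\pm1}-1)$ with eigenvalue $\sum_i\br{s(\lambda)_i;\sigma_i}$. It satisfies
\begin{equation}\label{eq:binom}
K_\lambda(x)=\sum_{\mu\subseteq\lambda}\frac{K^0_\lambda}{K^0_\mu}\,\frac{P^*_\mu(s(\lambda);\alpha)}{P^*_\mu(s(\mu);\alpha)}\,P^*_\mu(x;d),
\end{equation}
where $K^0_\lambda=K_\lambda(dt^{N-1},\ldots,dt,d)$ is given by
\[
K^0_\lambda=\prod_{i}\frac{(\alpha^2t^{N-i},adt^{N-i},bdt^{N-i},cdt^{N-i})_{\lambda_i}}{(dt^{N-i})^{\lambda_i}(\sigma_i^2)_{2\lambda_i}}
\prod_{i<j}\frac{(t\sigma_i\sigma_j)_{\lambda_i+\lambda_j}(t\sigma_i/\sigma_j)_{\lambda_i-\lambda_j}}{(\sigma_i\sigma_j)_{\lambda_i+\lambda_j}(\sigma_i/\sigma_j)_{\lambda_i-\lambda_j}}.
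\]
\end{fact}

Fix $n\ge0$, and write $\equiv$ for equality modulo terms of degree greater than $n$. Series are always truncated at degree $n$ before $s$ is specialized. We call a partition $\lambda$ \emph{large} if all the differences $\lambda_i-\lambda_{i+1}$ (with $\lambda_{N+1}=0$) exceed a sufficiently big constant depending on $n$ and $N$.

The truncated series involve only finitely many denominators depending on $s$. Up to monomials, these have the form $1-q^kt^l/s_is_j$, or $1-q^kt^ls_j/s_i$ with $i\neq j$. None of them vanishes at $s(\lambda)$ for large $\lambda$. Moreover, the points $s(\lambda)$ with $\lambda$ large are Zariski dense, since $s_1/s_2,\ldots,s_{N-1}/s_N,s_N$ range independently over infinite sets.

\begin{proposition}\label{prop:stable}
For large $\mu$,
\[
x^{-\mu}P_\mu(x)\equiv\fA(x|s(\mu)|q,t),\qquad x^{-\mu}P^*_\mu(x;d)\equiv\tfA(x|s(\mu)).
\]
\end{proposition}

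\begin{proof}
The shape $\mu^{(i)}$ has at most $N-i$ rows. Write it as
\[
\mu^{(i)}=(\mu_{i+1}+m_{i,i+1},\ldots,\mu_N+m_{iN}).
\]
The skew shapes $\mu^{(i-1)}/\mu^{(i)}$ are horizontal strips exactly when
\[
m_{i-1,j}\le m_{ij}\le m_{i-1,j-1}+\mu_{j-1}-\mu_j\qquad(1\le i<j\le N).
\]
Thus the reverse tableaux correspond to the $m\in\M$ which satisfy the upper bounds. For large $\mu$, these include all $m$ with entries at most $n$. The monomial of the tableau is $x^{\mu+\omega(m)}$.

Let $m$ have entries at most $n$, and put $y=s(\mu)$ and $y_j^{(i)}=q^{m_{ij}}y_j$. Setting $j=i+p$ and $l=i+r$ in (\ref{eq:psi}), we get
\[
\psi_{\mu^{(i-1)}/\mu^{(i)}}=\prod_{i<j\le l\le N}
\frac{\phi(y_j^{(i)}/y_l^{(i)})}{\phi(y_j^{(i)}/y_l^{(i-1)})}\,
\frac{\phi(y_{j-1}^{(i-1)}/ty_l^{(i-1)})}{\phi(y_{j-1}^{(i-1)}/ty_l^{(i)})}.
\]
Apply $\phi(q^{-k}u)/\phi(u)=(t/q)^k(q/tu)_k/(1/u)_k$ with $k=k_{il}$ to both quotients. The powers of $t/q$ cancel, and we find $\psi_T=c_N(m|y|q,t)$. This proves the first congruence.

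Put $\mu_{N+1}=m_{i,N+1}=0$. In any of the tableaux, the entries $i$ in row $j-i+1$ occupy the columns from $\mu_{j+1}+m_{i,j+1}+1$ to $\mu_j+m_{i-1,j}$. The product of brackets in $P_\mu^*(x;u)$ is therefore
\begin{equation}\label{eq:W}
W_m(x;u)=\prod_{1\le i\le j\le N}\ \prod_{l=\mu_{j+1}+m_{i,j+1}}^{\mu_j+m_{i-1,j}-1}\br{x_i;ut^{N-j}q^l}.
\end{equation}
By (\ref{eq:G}), $W_m(x;d)=x^{\mu+\omega(m)}\prod_i\Gamma_i(x_i|m|y)$. The terms with $|m|>n$ do not contribute modulo degree greater than $n$, so the second congruence follows.
\end{proof}

The last formula for $W_m(x;d)$ also shows that $x^{-\mu}P_\mu^*(x;d)$ is a power series in $z$ for every partition $\mu$.

\begin{proposition}\label{prop:coef}
Let $\lambda$ be large, let $\theta\in\ZN$ satisfy $\deg\theta\le n$, and put $\mu=\lambda-\theta$ and $s=s(\lambda)$. Then
\[
\frac{K^0_\lambda}{K^0_\mu}\,\frac{P^*_\mu(s(\lambda);\alpha)}{P^*_\mu(s(\mu);\alpha)}=a^{-|\theta|}w_\theta(s)\,e_\theta(s|q,t).
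\]
\end{proposition}

\begin{proof}
Put $y=s(\mu)=q^{-\theta}s$. Consider a tableau with $m\notin\M_\theta$, and let $j$ be the largest index with $m_{j-1,j}>\theta_j$. Then
\[
\mu_{j+1}+m_{j,j+1}\le\lambda_{j+1}\le\lambda_j<\mu_j+m_{j-1,j}.
\]
So $W_m(s;\alpha)$ contains the factor with $i=j$ and $l=\lambda_j$, which is $\br{s_j;s_j}=0$.

If $m\in\M_\theta$, its entries are at most $n$. Comparing the ranges of $l$ in (\ref{eq:W}) gives
\[
\frac{W_m(s;\alpha)}{W_0(s;\alpha)}=\frac{\prod_{i\le j}\br{s_i;y_j}_{m_{i-1,j}}}{\prod_{i<j}\br{s_i;ty_j}_{m_{ij}}}
=\prod_{i<j}\frac{\br{s_{i+1};y_j}_{m_{ij}}}{\br{s_i;ty_j}_{m_{ij}}}.
\]
Hence $P_\mu^*(s;\alpha)$ is $W_0(s;\alpha)$ times the sum in the second line of (\ref{eq:e}). The same argument with $\lambda$ replaced by $\mu$ gives $P_\mu^*(y;\alpha)=W_0(y;\alpha)$.

With the convention $ty_{N+1}=\alpha$, we have $W_0(x;\alpha)=\prod_{i\le j}\br{x_i;ty_{j+1}}_{\mu_j-\mu_{j+1}}$. Up to a factor independent of $x$, the product $\br{x;v}_r$ equals $(vx,v/x)_r$. Therefore
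\[
\frac{\br{s_i;v}_r}{\br{y_i;v}_r}=\frac{\chi_i(v)}{\chi_i(q^rv)},\qquad\chi_i(v)=\frac{(v/s_i)_{\theta_i}}{(vy_i)_{\theta_i}},
\]
and so
\[
\frac{W_0(s;\alpha)}{W_0(y;\alpha)}=\prod_{i\le j}\frac{\chi_i(ty_{j+1})}{\chi_i(y_j)}
=\prod_i\frac{(\alpha/s_i,y_i^2)_{\theta_i}}{(\alpha y_i,q^{-\theta_i})_{\theta_i}}
\prod_{i<j}\frac{(ty_j/s_i,y_iy_j)_{\theta_i}}{(y_j/s_i,ty_iy_j)_{\theta_i}}.
\]
Since $bd/\alpha=q/\gamma$ and $cd/\alpha=q/\beta$, Fact \ref{fact:K} gives
\[
\frac{K_\lambda^0}{K_\mu^0}=\prod_i\frac{(\alpha y_i,\delta y_i,qy_i/\beta,qy_i/\gamma)_{\theta_i}}{d^{\theta_i}(y_i^2)_{2\theta_i}}
\prod_{i<j}t^{-\theta_i}\frac{(ty_iy_j)_{\theta_i+\theta_j}(ty_i/y_j)_{\theta_i-\theta_j}}{(y_iy_j)_{\theta_i+\theta_j}(y_i/y_j)_{\theta_i-\theta_j}}.
\]
We multiply these two expressions and use $(q^{-k}u)_k=(-u)^kq^{-k(k+1)/2}(q/u)_k$, valid for all $k\in\Z$. The factor belonging to the index $i$ is
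\[
\frac{(\alpha/s_i,\delta y_i,qy_i/\beta,qy_i/\gamma)_{\theta_i}}{d^{\theta_i}(q^{-\theta_i},s_iy_i)_{\theta_i}}
=\Big(\frac{q^2}{d\beta\gamma}\Big)^{\theta_i}\frac{(\alpha/s_i,\beta/s_i,\gamma/s_i,\delta y_i)_{\theta_i}}{(q,q/s_i^2)_{\theta_i}},
\]
and $q^2/d\beta\gamma=q/a$. The factor belonging to a pair $i<j$ is $(ty_j/s_i)_{\theta_i}/(y_j/s_i)_{\theta_i}$ times
\[
t^{-\theta_i}\frac{(ts_iy_j)_{\theta_j}}{(s_iy_j)_{\theta_j}}\frac{(ty_i/y_j)_{\theta_i-\theta_j}}{(y_i/y_j)_{\theta_i-\theta_j}}
=\frac{(q/ts_is_j)_{\theta_j}}{(q/s_is_j)_{\theta_j}}\frac{(qs_j/ts_i)_{\theta_i-\theta_j}}{(qs_j/s_i)_{\theta_i-\theta_j}}.
\]
Together these give $a^{-|\theta|}w_\theta(s)$ times the first line of (\ref{eq:e}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R(x|s)$ be the right hand side of (\ref{eq:main}). It lies in $\Lambda$ and has constant term $1$. Take $\lambda$ large and multiply (\ref{eq:binom}) by $x^{-\lambda}$. The term with $\mu=\lambda-\theta$ is $x^{-\theta}$ times a power series in $z$, so only $\deg\theta\le n$ matters. Propositions \ref{prop:stable} and \ref{prop:coef} give $x^{-\lambda}K_\lambda(x)\equiv R(x|s(\lambda))$.

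By Fact \ref{fact:K}, the operator $\D^{BC_N}-\varepsilon_0$ at $s=s(\lambda)$ annihilates $x^{-\lambda}K_\lambda$. Thus the coefficients of $(\D^{BC_N}-\varepsilon_0)R$ in degrees at most $n$ are rational functions of $s$ which vanish on a Zariski dense set. They vanish identically. As $n$ is arbitrary, $R=\fK$.
\end{proof}

We turn to Theorem \ref{thm:branch}. For $\nu\in Q_+$, put
\[
F_\nu=x^{-\nu}\fA(x|q^{-\nu}s|q,t),\qquad F_\nu^\vee=x^{\nu}\Delta\cdot\fA(x|q^{\nu}s^{-1}|q,q/t).
\]
Since $F_\nu=x^{-\nu}+(\text{higher degree})$, every element of $\Lambda$ is uniquely an infinite linear combination of the $F_\nu$. Let $\Lambda_+$ be the space of those combinations which involve only $\nu\in\ZN$. We write $[\ \cdot\ ]_1$ for the constant term in $x$. Part (3) below is a formal analogue of the orthogonality relations of \cite{CE}.

\begin{proposition}\label{prop:A}
\textup{(1)} $\D^\pm(x|s|q,t)F_\nu=\sum_i(q^{-\nu_i}s_i)^{\pm1}F_\nu$.

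\textup{(2)} The space $\Lambda_+$ is stable under multiplication by symmetric power series in $x_1^{-1},\ldots,x_N^{-1}$.

\textup{(3)} $[F_\nu^\vee F_\kappa]_1$ equals $1$ if $\nu=\kappa$, and $0$ otherwise.
\end{proposition}

\begin{proof}
By \cite[VI.4]{M}, $P_\mu$ is an eigenfunction of $\sum_it^{\pm(N-i)}B_i^\pm T_i^{\pm1}$ with eigenvalue $\sum_i(t^{N-i}q^{\mu_i})^{\pm1}$. By the Pieri rule \cite[VI.6]{M}, the product of $P_\mu$ with an elementary symmetric polynomial in the $x_i^{-1}$ is a combination of the $P_{\mu-\theta}$ with $\theta\in\{0,1\}^N$. Its coefficients are rational functions of $s(\mu)$. Proposition \ref{prop:stable} and Zariski density transfer both statements to $F_0$. Replacing $s$ by $q^{-\nu}s$ gives (1) and (2).

The transpose of $\D^+$ for the pairing $[fh]_1$ is $\D^*=\sum_is_iT_i^{-1}\circ B_i^+$. We have
\[
\D^*(\Delta h)=\sum_is_i(T_{t/q,x_i}\Delta)\,T_i^{-1}h=\Delta\cdot\D^-(x|s^{-1}|q,q/t)h .
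\]
So (1) gives $\D^*F_\nu^\vee=\sum_iq^{-\nu_i}s_i\,F^\vee_\nu$. These eigenvalues are distinct, which proves (3) for $\nu\ne\kappa$. The case $\nu=\kappa$ is clear from the leading terms.
\end{proof}

\begin{fact}[{\cite[proof of Theorem 1]{DE1}}]\label{fact:V}
The potential $V$ of Definition \ref{def:K} equals
\[
\frac{t}{2\alpha(1-t)(1-t/q)}\sum_{\xi=\pm q^{1/2}}(\Pi_\xi-1)\prod_{p=a,b,c,d}(1-p/\xi),\qquad
\Pi_\xi=\prod_{j=1}^N\frac{(1-t/\xi x_j)(1-\xi/tx_j)}{(1-1/\xi x_j)(1-\xi/x_j)}.
\]
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
We first show that $\D^{BC_N}$ preserves $\Lambda_+$. For $k\ge1$,
\[
\Big[\D^\pm,\sum_ix_i^{-k}\Big]=(q^{\mp k}-1)\sum_ix_i^{-k}s_i^{\pm1}B_i^\pm T_i^{\pm1}.
\]
By Proposition \ref{prop:A}, the operators $\sum_ix_i^{-k}s_i^{\pm1}B_i^\pm T_i^{\pm1}$ therefore preserve $\Lambda_+$ for all $k\ge0$. Now $A_i^\pm=B_i^\pm H^\pm(x_i)$, where
\[
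H^\pm(u)=\frac{\prod_{p=a,b,c,d}(1-p^{\mp1}/u)}{(1-t^{\mp1}/u^2)(1-q^{\mp1}/u^2)}\prod_{j=1}^N\frac{1-t^{\mp1}/ux_j}{1-1/ux_j}.
\]
This is a power series in $u^{-1}$ whose coefficients are symmetric polynomials in the $x_j^{-1}$. By Fact \ref{fact:V}, $V$ is a symmetric power series in the $x_j^{-1}$. Hence $\D^{BC_N}\Lambda_+\subset\Lambda_+$.

By (\ref{eq:tri}), the eigenvalue equation can now be solved degree by degree inside $\Lambda_+$, starting from $F_0$. So $\fK\in\Lambda_+$. This gives (\ref{eq:branch}), and Proposition \ref{prop:A}(3) shows that
\begin{equation}\label{eq:CT}
E_\theta(s)=[F_\theta^\vee\,\fK]_1 .
\end{equation}
Insert (\ref{eq:main}), (\ref{eq:tf}) and $\Delta=\det(x_i^{i-j})$. The term indexed by $\eta,m,m'$ is a constant times
\[
\det\big(x_i^{\theta_i-\eta_i+\omega_i(m+m')+i-j}\,\Gamma_i(x_i|m|q^{-\eta}s)\big).
\]
Its constant term vanishes unless $\deg\eta+|m|+|m'|\le\deg\theta$. The $i$-th row depends only on $x_i$, so the constant term can be taken entry by entry. This yields (\ref{eq:E}).
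\end{proof}

\section{Proof of Theorem \ref{thm:toda}}\label{sec:pfT}

By the \emph{Toda limit} we mean the substitution $x_i\mapsto t^{i-N}x_i/a$, followed by $t\to0$ in each Taylor coefficient. Note that $a^2=g$, and that $\alpha,\beta,\gamma,\delta$ are algebraically independent.

\begin{proposition}\label{prop:oplim}
The Toda limits of $\D^\pm$, $\D^{BC_N}$, $\fA$ and $\fK$ are $\D_0^\pm$, $\D^{BC_N\mathrm{Toda}}$, $\fAT$ and $\fKT$, respectively.
\end{proposition}

\begin{proof}
The limit of $B_i^+$ is $1-z_i$ for $i<N$ and $1$ for $i=N$. The limit of $B_i^-$ is $1-z_{i-1}$ for $i>1$ and $1$ for $i=1$. Among the factors of $A_i^\pm$ containing $x_ix_j$ with $j\neq i$, only $1-1/tx_{N-1}x_N$ has a limit different from $1$, namely $1-g/x_{N-1}x_N$. The one-variable factor tends to $1$ for $i<N$. For $i=N$ it becomes $v^\pm(x_N)$, because $(a/b,a/c,a/d)=(\gamma\delta,\beta\delta,\beta\gamma)/q$.

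In Fact \ref{fact:V} put $\zeta=a\xi$, so that $\zeta^2=\mathsf e_4$. Then
\[
t\,\Pi_\xi\to-\frac{\zeta}{x_N}\,\frac{1-\zeta/x_{N-1}}{(1-\zeta/x_N)(1-\zeta/qx_N)},\qquad
-\frac\zeta\alpha\prod_{p=a,b,c,d}(1-p/\xi)=(1-\zeta/q)(\mathsf e_1-\mathsf e_3/\zeta).
\]
Averaging over the two signs of $\zeta$ gives $V\to V_0$.

The statements on eigenfunctions follow, because the denominators in their recursions, such as $\varepsilon_\nu-\varepsilon_0$, do not depend on $t$.
\end{proof}

The substitution multiplies $x^{\omega(m)}$ by $t^{|m|}$, and $|m|=\sum_{i<l}(l-i)k_{il}$. So (\ref{eq:c}) gives
\begin{equation}\label{eq:AT}
\fAT(x|s)=\sum_{m\in\M}\frac{q^{|m|}\,x^{\omega(m)}}{\prod_{i<j\le l}\big(qs_l^{(i-1)}/s_{j-1}^{(i-1)},\,qs_j^{(i)}/s_l^{(i)}\big)_{k_{il}}}.
\end{equation}
Put $F^0_\theta=x^{-\theta}\fAT(x|q^{-\theta}s)$. Let $\mathcal R$ be the continuous linear operator on $\Lambda$ defined by
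\[
\mathcal R\,x^{-\nu}=\frac{(\alpha\beta\gamma/ux_N)_\infty}{(\alpha\beta\gamma/ux_{N-1},\,\delta u/x_N)_\infty}\,x^{-\nu},\qquad u=q^{-\nu_N}s_N .
\]

\begin{proposition}\label{prop:dressed}
We have
\begin{equation}\label{eq:dressed}
\fKT(x|s)=\frac{(\alpha\delta/x_N)_\infty}{(\beta\gamma/x_N)_\infty}\ \mathcal R\sum_{\eta\in\ZN}w_\eta(s)\,\eB_\eta(s)\,F^0_\eta .
\end{equation}
\end{proposition}

\begin{proof}
We take the Toda limit of (\ref{eq:main}). The monomial $a^{-|\theta|}x^{-\theta}$ becomes $t^{\sum_i(N-i)\theta_i}x^{-\theta}$. At $t=0$, the factor for $i<j$ in the first line of (\ref{eq:e}) has order $-\theta_j-(\theta_i-\theta_j)=-\theta_i$. In the second line, $c_N$ has order $-|m|$ and the product of brackets has order $|m|$. Hence the limit
\[
e_\theta^0(s)=\lim_{t\to0}t^{\sum_i(N-i)\theta_i}e_\theta(s|q,t)
\]
exists. It does not depend on $\alpha,\beta,\gamma,\delta$. Next,
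\[
G(t^{i-N}x_i/a;\,dv/\alpha)=\frac{(t^{N-i}\alpha\beta\gamma/vx_i)_\infty}{(t^{N-i}\delta v/x_i)_\infty}.
\]
Put $u=q^{m_{N-1,N}-\theta_N}s_N$. Then $\Gamma_i(x_i|m|q^{-\theta}s)\to1$ for $i\le N-2$, while
\[
\Gamma_{N-1}\to\frac1{(\alpha\beta\gamma/ux_{N-1})_\infty},\qquad
\Gamma_N\to\frac{(\alpha\delta/x_N)_\infty}{(\beta\gamma/x_N)_\infty}\,\frac{(\alpha\beta\gamma/ux_N)_\infty}{(\delta u/x_N)_\infty}.
\]
The exponent of $x_N$ in $x^{\omega(m)-\theta}$ is $m_{N-1,N}-\theta_N$. This proves (\ref{eq:dressed}) with $e^0_\eta$ in place of $\eB_\eta$.

The Taylor coefficients of both sides are polynomials in $\alpha,\beta,\gamma,\delta$. Setting all four equal to zero gives $f^{B_N\mathrm{Toda}}=\sum_\eta e^0_\eta F^0_\eta$. The expansion in the $F^0_\eta$ is unique, so $e_\eta^0=\eB_\eta$ by Fact \ref{fact:HOS}.
\end{proof}

To compute $\mathcal RF_\eta^0$, we introduce
\[
X=x_N^{-1},\qquad X_+=x_N^{-1}s_NT_N,\qquad X_-=(x_N^{-1}-x_{N-1}^{-1})s_N^{-1}T_N^{-1}.
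\]
For $X_+$ and $n=1$, the next statement is the contiguity relation of \cite[Proposition 3.1]{HOS}.

\begin{proposition}\label{prop:contig}
For $n\ge0$, with sums over $\kappa\in\ZN$,
\[
\frac{X^n}{(q)_n}F^0_\theta=\sum_{|\kappa|=n}\pi_\kappa(q^{-\theta}s)F^0_{\theta+\kappa},\qquad
\frac{X_\pm^n}{(q)_n}F^0_\theta=\sum_{|\kappa|=n}\pi^\pm_\kappa(q^{-\theta}s)F^0_{\theta+\kappa}.
\]
\end{proposition}

\begin{proof}
In (\ref{eq:HOS}), replace $s$ by $Ls$ and let $L\to\infty$. The $F_\kappa^0$ do not change, and $\eB_\kappa(Ls)\to q^{|\kappa|}\pi_\kappa(s)$. The $B_N$ operator divided by $L$ tends to $\D_0^+-X_+$. The latter has a unique eigenfunction with eigenvalue $\sum_is_i$ and constant term $1$. This eigenfunction is $F^0_0/(qX)_\infty$, because $(1-X)T_N\circ(qX)_\infty^{-1}=(qX)_\infty^{-1}T_N$. Hence
\[
\sum_{n\ge0}\frac{q^nX^n}{(q)_n}F_0^0=\sum_{\kappa\in\ZN}q^{|\kappa|}\pi_\kappa(s)F^0_\kappa .
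\]
Separate the components under simultaneous scaling of the $x_i$, and replace $s$ by $q^{-\theta}s$. This gives the first formula.

We have $[\D_0^\pm,X]=(q^{\mp1}-1)X_\pm$. By Propositions \ref{prop:A}(1) and \ref{prop:oplim}, $\D_0^\pm F^0_\theta=\sum_i(q^{-\theta_i}s_i)^{\pm1}F^0_\theta$. The operator $X$ is a sum of steps, each of which raises one $\theta_i$ by $1$. So $X_\pm$ consists of the same steps, with the step raising $\theta_i$ multiplied by $(q^{-\theta_i}s_i)^{\pm1}$. Along every path from $\theta$ to $\theta+\kappa$, the product of these multipliers is
\[
\prod_i\Big((q^{-\theta_i}s_i)^{\kappa_i}q^{-\binom{\kappa_i}2}\Big)^{\pm1}.
\]
The second formula therefore follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toda}]
If $\alpha=\delta=0$, then $\mathcal R=1$, and (\ref{eq:dressed}) is (\ref{eq:two}). In general, with $u=q^{-\nu_N}s_N$, we have
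\[
X_-^lX_+^k\,x^{-\nu}=q^{kl-\binom k2}u^{k-l}x_N^{-k}\prod_{j=0}^{l-1}(q^j/x_N-1/x_{N-1})\cdot x^{-\nu}.
\]
The $q$-binomial theorem reads $(v')_\infty/(v)_\infty=\sum_{l\geq0}(q)_l^{-1}\prod_{j=0}^{l-1}(v-q^jv')$. It gives
\[
\mathcal R=\sum_{k,l\ge0}\delta^k(-\alpha\beta\gamma)^lq^{\binom k2-kl}\frac{X_-^l}{(q)_l}\frac{X_+^k}{(q)_k},\qquad
\frac{(\alpha\delta X)_\infty}{(\beta\gamma X)_\infty}=\sum_{n\ge0}\frac{X^n}{(q)_n}\prod_{j=0}^{n-1}(\beta\gamma-q^j\alpha\delta).
\]
Insert these in (\ref{eq:dressed}), and apply Proposition \ref{prop:contig} to $X_+^k$, $X_-^l$ and $X^n$, in this order. The result is (\ref{eq:toda}) with the coefficients (\ref{eq:ET}).
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:pfC}

For the Koornwinder function, the next statement is known under the assumptions of \cite{St}. We include a direct proof which covers both of our operators.

\begin{proposition}\label{prop:HC}
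If $s$ lies outside a countable union of hypersurfaces, the power series $\fK$ and $\fKT$ converge near $z=0$.
\end{proposition}

\begin{proof}
For $\nu\in Q_+$ put $\|\nu\|=\max_i|\nu_i|$, so that $\|\nu\|\le\deg\nu$. Let $S=\{0,1,q,q^2,\ldots\}$, a countable compact set. We exclude the zeros of $\varepsilon_\nu-\varepsilon_0$ for $\nu\ne0$, and the zeros of all sums $\sum_i(p_is_i+p_i's_i^{-1})$ with $p_i,p_i'\in S$ not all zero.

The numbers $q^{\|\nu\|\pm\nu_i}$ lie in $S$, and at least one of them is $1$. So every limit point of $q^{\|\nu\|}(\varepsilon_\nu-\varepsilon_0)$ as $\|\nu\|\to\infty$ is one of these nonzero sums. Hence there is $\rho>0$ with
\[
|\varepsilon_\nu-\varepsilon_0|\ge\rho\,|q|^{-\|\nu\|}\qquad(\nu\ne0).
\]

The coefficients of either operator $\D$ are holomorphic at $z=0$. So there is $C$ such that, for $\kappa\ne0$, the coefficient of $x^{-\nu-\kappa}$ in $\D x^{-\nu}$ has modulus at most $C^{\deg\kappa}|q|^{-\|\nu\|}$. The coefficients of the eigenfunction $\sum_\nu f_\nu x^{-\nu}$ therefore satisfy
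\[
|f_\nu|\le\rho^{-1}\sum_{0\ne\kappa\in Q_+}(C/|q|)^{\deg\kappa}|f_{\nu-\kappa}|\qquad(\nu\neq0).
\]
Choose $L$ with $\sum_{\kappa\ne0}(C/|q|L)^{\deg\kappa}\le\rho$. Then $|f_\nu|\le L^{\deg\nu}$ by induction on $\deg\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
(1) Take $s$ as in Proposition \ref{prop:HC}. Assume also that $s_i/s_j\notin q^\Z$ for $i\neq j$, and that no denominator in (\ref{eq:E}) or (\ref{eq:ET}) vanishes. By (\ref{eq:c}), each of
\[
t^{|m|}c_N(m|q^{-\theta}s|q,t),\qquad t^{|m|}c_N(m|q^\theta s^{-1}|q,q/t)
\]
is a product of $2|m|$ factors $(p-p'v)/(1-v)$. Here $(p,p')$ is one of $(1,t/q)$, $(t,q)$, $(t,1)$, $(1,t)$, and $v\ne1$ belongs to $\bigcup_{i,j}q^\Z s_i/s_j$. These factors are uniformly bounded, also when $t=0$.

Consequently there are $r,C>0$, independent of $\theta$, such that the sums of the moduli of the terms of $x^\theta F_\theta$ and of $x^{-\theta}F^\vee_\theta$ are at most $C$ on $|z_i|\le r$. The Toda limits of these two series exist and obey bounds of the same kind. We shrink $r$ so that the eigenfunction converges absolutely on this polydisc as well.

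By (\ref{eq:CT}), $E_\theta$ is the coefficient of $x^{-\theta}$ in $(x^{-\theta}F_\theta^\vee)\fK$. Cauchy's inequality gives $|E_\theta|\le C'r^{-\deg\theta}$, with $C'$ independent of $\theta$. So (\ref{eq:branch}) converges absolutely and uniformly on $|z_i|\le r/2$, and it may be rearranged into the Taylor series of $\fK$.

Proposition \ref{prop:A}(3) survives in the Toda limit, since each of its constant terms is a finite sum. The same argument therefore applies to (\ref{eq:toda}).

(2) For $v\in\mathbb C^\times\setminus q^\Z$, $k\in\Z$ and $n\ge0$, we have
\[
\frac1{|(q^kv)_n|}\le\prod_{l\in\Z}\max\big(1,|1-q^lv|^{-1}\big)<\infty .
\]
Also $1/(q)_n$ is bounded in $n$, and so is $(v)_n$ for any fixed $v$. By (\ref{eq:eB}) and (\ref{eq:AT}), the term of the sum in (\ref{eq:two}) indexed by $(\theta,m)$ thus has modulus at most
\[
C\,|q|^{\deg\theta+|m|}\,|x^{\omega(m)-\theta}|
=C\prod_{i=1}^N\Big(\prod_{j\ge i}|qz_j|\Big)^{\theta_i}\prod_{i<j}|qz_i|^{m_{ij}},
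\]
with $C$ independent of $\theta$ and $m$. The sum of these bounds is dominated by a product of geometric series. This proves convergence on the polydisc.

The terms which involve only $z_i$ are
\[
\frac{(qz_i)^n}{(q,qs_{i+1}/s_i)_n}\quad(i<N),\qquad
\frac{(\beta/s_N,\gamma/s_N)_n}{(q,q/s_N^2)_n}(qz_N)^n\quad(i=N).
\]
If $(\beta/s_N,\gamma/s_N)_\infty\ne0$ and $|qz_i|\ge1$, they do not tend to zero. Hence the series converges absolutely at no point outside the polydisc.
\end{proof}

\end{document}
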